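\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Analytic capacity and Cantor sets of directions]{Analytic capacity and projections in Cantor sets of directions}
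\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic capacity, Favard length, Vitushkin's conjecture, homogeneous set, Beurling--Carleson set}

\begin{document}

\begin{abstract}
Vitushkin's conjecture predicts a lower bound for the analytic capacity of a compact planar set in terms of the $L^p$ norms of the projections of a measure, taken over any set of directions of positive measure. Chang and Tolsa proved this bound for $p=2$ and intervals of directions. We prove it for all $p>1$ and all sets of directions that are homogeneous in the sense of Carleson, including nowhere dense ones, with the predicted dependence on their measure. No regularity of the planar set is assumed. We also treat Beurling--Carleson sets of directions that vary from point to point. For arbitrary sets of directions we obtain a bound with a sub-logarithmic loss. The full conjecture remains open.
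\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\TT=\R/\pi\Z$ be the circle of directions, with normalized Lebesgue measure $d\theta$, and let $\pi_\theta(z)=\re(e^{-i\theta}z)$. The \emph{Favard length} and the \emph{analytic capacity} of a compact set $E\subset\C$ are
\[
\Fav(E)=\int_\TT \HH(\pi_\theta(E))\,d\theta,\qquad \gamma(E)=\sup|f'(\infty)|,
\]
where $f$ ranges over the analytic functions on $\C\setminus E$ bounded by $1$. The surviving half of Vitushkin's conjecture \cite{Vit} says that $\Fav(E)>0$ implies $\gamma(E)>0$. Its quantitative form \cite{Iva,CT} is the inequality
\begin{equation}\label{eq:Vit}
\gamma(E)\gtrsim\Fav(E).
\end{equation}

The usual way to bound Favard length from below is to project a measure. Let $\mu$ be a finite Borel measure, let $1<p\le\infty$, and let $q$ be the dual exponent. We write $\|\pi_\theta\mu\|_p$ for the $L^p$ norm of the density of the push-forward $\pi_\theta\mu$, with the value $\infty$ if there is no density. H\"older's inequality gives $\mu(E)^q\le\|\pi_\theta\mu\|_p^q\,\HH(\pi_\theta(E))$. By Cauchy--Schwarz, every measurable $G\subset\TT$ with measure $|G|>0$ satisfies
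\begin{equation}\label{eq:Favlow}
\Fav(E)\ge\frac{|G|^2\,\mu(E)^q}{\int_G\|\pi_\theta\mu\|_p^q\,d\theta}.
\end{equation}
So \eqref{eq:Vit} predicts the same lower bound for $\gamma(E)$. Chang and Tolsa \cite{CT} confirmed this when $p=2$ and $G$ is an interval, with a constant depending on $|G|$.

The directions in which a set has large projections need not contain an interval. Dealing with irregular sets of directions is a central difficulty in the work of D\k{a}browski \cite{Dab22,Dab24}, who overcame it for Ahlfors regular sets $E$. Our main theorem allows every compact set $E$, and asks instead for a density condition on $G$ that goes back to Carleson \cite{Car}.

\begin{definition*}
Let $G\subset\TT$ be closed, and suppose that the shortest arc containing $G$ has measure $d>0$. We call $G$ \emph{$\tau$-homogeneous} if
\[
|G\cap J|\ge\tau|J|
\]
for every arc $J$ centered at a point of $G$ with $|J|\le d$.
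\end{definition*}

Arcs are $\frac12$-homogeneous. A nowhere dense example is the Cantor set obtained by removing the middle proportion $\lambda_n\in(0,1)$ of each arc at step $n$, for any summable sequence $(\lambda_n)$.

\begin{theorem}\label{thm:main}
Let $1<p\le\infty$, let $q$ be the dual exponent, and let $G\subset\TT$ be $\tau$-homogeneous. Then every compact set $E\subset\C$ and every nonzero finite Borel measure $\mu$ satisfy
\begin{equation}\label{eq:main}
\gamma(E)\gtrsim_{p,\tau}\frac{|G|^2\,\mu(E)^q}{\int_G\|\pi_\theta\mu\|_p^q\,d\theta}.
\end{equation}
\end{theorem}

\begin{remark}
The right hand side of \eqref{eq:main} is that of \eqref{eq:Favlow}, including the factor $|G|^2$. The implicit constant may be taken to be $\exp(-C\tau^{-1}(q+\log\tau^{-1}))$ with $C$ absolute. It does not depend on the number or the lengths of the gaps of $G$.
\end{remark}

\begin{remark}
We have not been able to prove \eqref{eq:Vit}, nor \eqref{eq:main} for every measurable $G$. Subsection~\ref{sub:arb} gives what we can prove for general $G$ and describes what is missing.
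\end{remark}

\subsection{Non-removable sets and the Cauchy transform}
Theorem~\ref{thm:main} applies to sets that no hypothesis on an interval of directions can detect.

\begin{cor}\label{cor:example}
Let $G\subset\TT$ be homogeneous. There is a compact set $E$ with $\gamma(E)>0$ such that $\HH(\pi_\theta(E))=0$ for every $\theta\notin G$.
\end{cor}
\begin{proof}
In Appendix~\ref{app} we construct a set $E$ with these null projections which carries a probability measure $\mu$ such that $\int_G\|\pi_\theta\mu\|_2^2\,d\theta<\infty$. Apply Theorem~\ref{thm:main}.
\end{proof}

If $G$ is nowhere dense, no nonzero measure on this set has absolutely continuous projections in almost all directions of an interval. The set also meets every rectifiable curve in zero length, so by Besicovitch's theorem \cite{Bes} its length is not $\sigma$-finite.

The case $p=\infty$ gives a bound for the maximal Cauchy transform
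\[
\mathcal{C}_*\sigma(z)=\sup_{\ve>0}\bigg|\int_{|z-\xi|>\ve}\frac{d\sigma(\xi)}{z-\xi}\bigg|.
\]

\begin{cor}\label{cor:weak}
Let $G$ be $\tau$-homogeneous, and suppose that $\|\pi_\theta\mu\|_\infty\le1$ for all $\theta\in G$. Then every complex measure $\sigma$ satisfies
\[
\mu(\{\mathcal{C}_*\sigma>\lambda\})\lesssim_\tau\frac{\|\sigma\|}{|G|\,\lambda},\qquad\lambda>0.
\]
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} gives $\mu(A)\lesssim_\tau\gamma(A)/|G|$ for all compact $A$. By Tolsa's capacitary weak type inequality \cite{Tol02,Tol03}, compact subsets of $\{\mathcal{C}_*\sigma>\lambda\}$ have analytic capacity $\lesssim\|\sigma\|/\lambda$.
\end{proof}

\subsubsection*{Related work}
For sets of $\sigma$-finite length, $\Fav(E)>0$ implies $\gamma(E)>0$ by the theorems of Besicovitch \cite{Bes} and Calder\'on \cite{Cal}. The converse implication is false for general compact sets \cite{Mat86,JM}.

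The closest result to Theorem~\ref{thm:main} is \cite[Theorem 1.1]{CT}. Its proof uses conical energies, which originate in \cite{MO}, and a corona decomposition. For Ahlfors regular $E$, it is shown in \cite{Dab22} that bounded projections of $\HH|_E$ in any set of directions of positive measure force $E$ to contain a big piece of a Lipschitz graph. In \cite{Dab24} the same conclusion is drawn from large Favard length alone. That paper also proves that $\gamma(E)>0$ when $E$ has large Favard length at all locations and scales, building on \cite{DV} and extending \cite{Orp}. These theorems restrict $E$ and not the directions, so they neither imply ours nor follow from it.

Inequality \eqref{eq:Vit} holds in expectation for certain random Cantor sets \cite{CDD}, and in a stronger form for the neighborhoods of certain self-similar sets \cite{JMMR}. See \cite{Tol26} for a recent survey.

\subsection{Directions depending on the point}
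A second difficulty in \cite{Dab24} is that the good directions change from one point to another. We can allow this too, if the gaps satisfy the Beurling--Carleson entropy condition. For a closed set $G\subset\TT$ put
\[
\mathrm{Ent}(G)=\int_{\TT\setminus G}\log\frac{2}{\dist(\theta,G)}\,d\theta,
\]
where $\dist$ is the chordal distance between the points $e^{2i\theta}$. This is finite exactly when the gaps $J$ of $G$ satisfy $\sum_J|J|\log|J|^{-1}<\infty$. The projected density of $\mu$ at $z$ in direction $\theta$ is
\[
D(z,\theta)=\limsup_{r\to0}\frac{\pi_\theta\mu([\pi_\theta(z)-r,\pi_\theta(z)+r])}{2r}.
\]

\begin{theorem}\label{thm:point}
Let $\mu$ be a finite Borel measure on a compact set $E$, and let $0<g\le1$ and $H\ge0$. Suppose that for $\mu$-a.e.\ $z$ there is a closed set $G(z)\subset\TT$ with
\[
|G(z)|\ge g\qquad\text{and}\qquad \mathrm{Ent}(G(z))+\int_{G(z)}\log(1+D(z,\theta))\,d\theta\le H.
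\]
Then, for an absolute constant $C$,
\[
\gamma(E)\ge\exp\big(-Cg^{-1}(H+\log(2/g))\big)\,\mu(E).
\]
\end{theorem}

Nothing is assumed about the directions outside $G(z)$, and no relation between the sets $G(z)$ at different points is required.

\subsubsection*{Related work}
The entropy condition enters the proof in the same way as in Khrushchev's uniqueness theorem \cite{Khr} for analytic functions of polynomial growth in the disc.

\subsection{Arbitrary sets of directions}\label{sub:arb}
Let $E(\delta)$ be the closed $\delta$-neighborhood of $E$. Recall that $\gamma(E(\delta))\to\gamma(E)$ as $\delta\to0$.

\begin{theorem}\label{thm:arb}
Let $\mu$ be a finite Borel measure on a compact set $E$. Suppose that $\pi_\theta\mu$ has a nonzero absolutely continuous part for all $\theta$ in a set of positive measure. Then for every $\ve>0$ there is $c=c(\mu,\ve)>0$ such that
\[
\gamma(E(\delta))\ge c\,\Big(\log\frac1\delta\Big)^{-\ve},\qquad 0<\delta<e^{-1}.
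\]
\end{theorem}

The conjecture predicts this estimate with $\ve=0$. Positive length alone gives $\ve=\frac12$, which is sharp for the four-corner Cantor set \cite{MTV}.

Two things separate our results from \eqref{eq:Vit}. First, a set of directions of positive measure need not satisfy either of our conditions, and then we only have Theorem~\ref{thm:arb}. Second, all three theorems use one measure $\mu$ for all directions, while $\Fav(E)>0$ only supplies a separate measure for each direction.

\section{Outline of the proof}
\subsection{Complex directions}
For $|\zeta|\le1$ consider the real-linear map
\[
\ell_\zeta(z)=z+\zeta\bar z.
\]
It is the identity for $\zeta=0$ and it is invertible for $|\zeta|<1$. On the unit circle it degenerates to a projection:
\begin{equation}\label{eq:boundary}
\ell_{e^{2i\theta}}(z)=2e^{i\theta}\pi_\theta(z).
\end{equation}
The kernel $1/\ell_\zeta(z)$ is holomorphic in $\zeta$. It joins the Cauchy kernel, at the center of the disc, to the kernels of the Hilbert transforms of the projections, on the boundary. Jensen's inequality therefore bounds the Cauchy transform by the projections, provided that we control \emph{almost all} directions.

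Complex directions are a familiar device in tomography \cite{ABK,Nov}. The family $\ell_\zeta$ is also a holomorphic motion, and our use of it is in the spirit of Astala's work \cite{Ast}. Analytic capacity itself does not vary subharmonically under general holomorphic motions \cite{PRY}. Proposition~\ref{prop:main} provides a substitute for this linear one.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
We know nothing about the directions outside $G$, so we need an argument that never reaches them. We study
\[
m(\zeta)=\log\sup_A\frac{\mu(A)^q}{\gamma(\ell_\zeta(A))},
\]
where $A$ ranges over compact sets. The goal is an upper bound for $m(0)$. Up to additive constants, $m$ has three properties: it is subharmonic, its boundary values are at most $q\log\|\pi_\theta\mu\|_p$, and it is Lipschitz in the hyperbolic metric. The first two come from the dual description of analytic capacity, and the third from Menger curvature.

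Assume for simplicity that $\|\pi_\theta\mu\|_p\le1$ on $G$. Let $\omega$ be the harmonic measure of $G$, and let $B$ be the supremum of $m$ over $\{\omega\ge2\eta\}$, where $\eta\sim\tau$. Homogeneity implies that the level set $\{\omega=\eta\}$ stays within a bounded hyperbolic distance of $\{\omega\ge2\eta\}$. So $m\le B+O(1)$ on that level set. The boundary of $\{\omega>\eta\}$ consists of this level set and a part of $G$. The maximum principle in this region gives
\[
B\le(1-\eta)B+O(1),
\]
and so $B$ is bounded. Homogeneity is needed only to relate the two level sets. For a general closed set they may be arbitrarily far apart, and this is where the proof breaks down.

\section{Preliminaries}
\subsection{Notation}
The letters $C$ and $c$ denote positive absolute constants, and $f\lesssim g$ means $f\le Cg$. Subscripts indicate dependence on parameters. We identify $\theta\in\TT$ with the point $e^{2i\theta}$ of the boundary of the unit disc $\D$. The map $\pi_\theta$ is determined by $\theta\in\TT$ only up to sign, which will never matter.

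The Poisson kernel is $P_\zeta(\theta)=(1-|\zeta|^2)/|e^{2i\theta}-\zeta|^2$, and $P[\varphi](\zeta)=\int P_\zeta\,\varphi\,d\theta$. For $\zeta,\zeta'\in\D$ we set
\[
\varrho(\zeta,\zeta')=1+\frac{|\zeta-\zeta'|}{\min(1-|\zeta|,1-|\zeta'|)}.
\]
The triangle inequality gives
\begin{equation}\label{eq:poisson}
P_\zeta\le\frac{2}{1-|\zeta|},\qquad P_{\zeta'}\le2\varrho(\zeta,\zeta')^3P_\zeta.
\end{equation}
Since $\int_{|e^{2i\theta}-\zeta|\ge s}|e^{2i\theta}-\zeta|^{-2}\,d\theta\lesssim s^{-1}$, we also have
\begin{equation}\label{eq:tail}
P[\one_G](\zeta)\lesssim\frac{1-|\zeta|}{\dist(\zeta,G)}.
\end{equation}

We will need a standard property of the density $D$, see \cite[Lemma 2.13]{Mat95}. For every $K>0$ and every Borel set $S\subset\R$,
\begin{equation}\label{eq:density}
\mu(\{z: D(z,\theta)\le K,\ \pi_\theta(z)\in S\})\le K\,\HH(S).
\end{equation}

\subsection{Analytic capacity}
Let $\gamma_+(A)$ be the supremum of $\nu(A)$ over the positive measures $\nu$ on $A$ with $|\int(z-\xi)^{-1}d\nu(z)|\le1$ for all $\xi\notin A$. The curvature of $\nu$ is $c^2(\nu)=\iiint R^{-2}\,d\nu\,d\nu\,d\nu$, where $R$ is the radius of the circle through the three points. The only deep result used in the proofs of our theorems is the following.

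\begin{theorem}[Melnikov \cite{Mel}, Tolsa \cite{Tol03}]\label{thm:Tolsa}
For every compact set $A\subset\C$,
\[
\gamma(A)\sim\gamma_+(A)\sim\sup\nu(A),
\]
where the supremum is over positive measures $\nu$ on $A$ with $\nu(B(z,r))\le r$ for all balls and $c^2(\nu)\le\nu(A)$.
\end{theorem}

We also use two elementary facts, found in \cite[Chapter 1]{Tol14}. Compact sets of positive area have positive analytic capacity, and $\gamma(E(\delta))\to\gamma(E)$ as $\delta\to0$.

For $\zeta\in\D$ we write $\gamma_\zeta(A)=\gamma(\ell_\zeta(A))$. The next lemma is the linear case of the bilipschitz invariance of analytic capacity \cite{Tol05}. We need the constants, so we give the proof.

\begin{lemma}\label{lem:distortion}
For compact $A$ and $\zeta,\zeta'\in\D$,
\[
\gamma_\zeta(A)\gtrsim\varrho(\zeta,\zeta')^{-3}\gamma_{\zeta'}(A),\qquad (1-|\zeta|)^2\gamma(A)\lesssim\gamma_\zeta(A)\lesssim\frac{\gamma(A)}{1-|\zeta|}.
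\]
\end{lemma}
\begin{proof}
Let $L$ be a real-linear map with singular values $s_1\ge s_2>0$, and put $t=s_2^2/s_1$. We claim that $\gamma(L(A))\gtrsim t\gamma(A)$.

Take $\nu$ as in Theorem~\ref{thm:Tolsa}, and let $\nu'$ be $t$ times its push-forward under $L$. Then $\nu'(B(z,r))\le tr/s_2\le r$. For a triangle, $R^{-1}$ equals four times the area divided by the product of the sides. Hence $L$ multiplies $R^{-1}$ by at most $s_1s_2/s_2^3=t^{-1}$. So $c^2(\nu')\le t\,c^2(\nu)\le\nu'(L(A))$, and the claim follows from Theorem~\ref{thm:Tolsa}.

The singular values of $\ell_\zeta$ are $1\pm|\zeta|$. Applying the claim to $\ell_\zeta$ and $\ell_\zeta^{-1}$ gives the second estimate. Since $\ell_\zeta(z)=\ell_{\zeta'}(z)+(\zeta-\zeta')\bar z$, both $\ell_\zeta\circ\ell_{\zeta'}^{-1}$ and its inverse have norm at most $\varrho(\zeta,\zeta')$. This gives the first estimate.
\end{proof}

\subsection{Cauchy transforms in complex directions}
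An \emph{atomic measure} is a finite sum $\sigma=\sum_ja_j\delta_{\xi_j}$ with $a_j\in\C$ and distinct $\xi_j$. We set $\|\sigma\|=\sum_j|a_j|$, and for $z\notin\{\xi_j\}$
\[
F_\sigma(z,\zeta)=\sum_j\frac{a_j}{\ell_\zeta(z-\xi_j)}.
\]
For fixed $z$ this is a rational function of $\zeta$ whose poles lie on $\partial\D$. Unless it vanishes identically, $\log|F_\sigma(z,\cdot)|$ is subharmonic in $\D$, and Jensen's inequality holds:
\begin{equation}\label{eq:Jensen}
\log|F_\sigma(z,\zeta)|\le\int_\TT P_\zeta(\theta)\log|F_\sigma(z,e^{2i\theta})|\,d\theta,\qquad\zeta\in\D.
\end{equation}
Indeed, \eqref{eq:Jensen} holds for the numerator, and it holds with equality for the denominator.

By \eqref{eq:boundary}, $|F_\sigma(z,e^{2i\theta})|=\frac12|\sum_ja_j/(\pi_\theta(z)-\pi_\theta(\xi_j))|$. So the inequality of Boole and Loomis \cite{Loo} gives, for all $\theta$ and $\lambda>0$,
\begin{equation}\label{eq:Boole}
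\{z:|F_\sigma(z,e^{2i\theta})|>\lambda\}\subset\pi_\theta^{-1}(S)\quad\text{with}\quad\HH(S)\lesssim\|\sigma\|/\lambda.
\end{equation}

The next two lemmas say that $\gamma_\zeta(A)$ is comparable to the least mass needed to make $F_\sigma(\cdot,\zeta)$ close to $1$ on $A$. The first is the classical duality of Garabedian and Havinson, see \cite{Hav,Gar}.

\begin{lemma}\label{lem:dual}
Let $A\neq\varnothing$ be compact, $\zeta\in\D$ and $t>\gamma_\zeta(A)$. There is an atomic measure $\sigma$, with no atoms in $A$, such that $\|\sigma\|\le t$ and $|F_\sigma(z,\zeta)-1|<\frac12$ for all $z\in A$.
\end{lemma}
\begin{proof}
After applying $\ell_\zeta$ we may assume that $\zeta=0$. The functions $F_\sigma(\cdot,0)$, with $\|\sigma\|\le t$ and no atoms in $A$, form a convex subset of $C(A)$. Suppose that it misses the open ball of radius $\frac12$ around the function $1$. By the Hahn--Banach theorem there is a nonzero complex measure $\nu$ on $A$ such that $\varphi(\xi)=\int(z-\xi)^{-1}d\nu(z)$ satisfies
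\[
t\sup_{\xi\notin A}|\varphi(\xi)|\le\re\nu(A)-\tfrac12\|\nu\|.
\]
In particular $\nu(A)\ne0$ and $|\varphi|\le|\nu(A)|/t$ outside $A$. Since $|\varphi'(\infty)|=|\nu(A)|$, we get $\gamma(A)\ge t$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $A$ be compact, and let $\sigma$ be an atomic measure with no atoms in $A$. If $\re F_\sigma(z,\zeta)\ge\lambda>0$ for all $z\in A$, then $\gamma_\zeta(A)\lesssim\|\sigma\|/\lambda$.
\end{lemma}
\begin{proof}
Again we may assume that $\zeta=0$. If $\nu$ is admissible for $\gamma_+(A)$, then
\[
\lambda\,\nu(A)\le\bigg|\int F_\sigma(z,0)\,d\nu(z)\bigg|=\bigg|\sum_ja_j\int\frac{d\nu(z)}{z-\xi_j}\bigg|\le\|\sigma\|.
\]
Now use Theorem~\ref{thm:Tolsa}.
\end{proof}

\section{Main proposition}
Fix $1<p\le\infty$ and the dual exponent $q$. Let $\mu$ be a nonzero measure with a smooth, compactly supported density. Define
\[
k(\theta)=q\log\|\pi_\theta\mu\|_p,\qquad m(\zeta)=\log\sup_A\frac{\mu(A)^q}{\gamma_\zeta(A)},
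\]
where the supremum is over compact sets $A$ with $\mu(A)>0$. Since the density is smooth, $k$ is continuous on $\TT$.

\begin{prop}[Main Proposition]\label{prop:main}
There is an absolute constant $C_0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m\le P[k]+C_0q$ in $\D$. In particular, $m$ is finite and bounded above.
\item For all $\zeta,\zeta'\in\D$ we have $m(\zeta)\le m(\zeta')+3\log\varrho(\zeta,\zeta')+C_0$, and
\[
m(\zeta)-2\log\frac1{1-|\zeta|}-C_0\le m(0)\le m(\zeta)+\log\frac1{1-|\zeta|}+C_0.
\]
\item For every $\zeta_0\in\D$ there is a subharmonic function $u$ in $\D$ such that
\[
u\le m,\qquad u\le P[k],\qquad u(\zeta_0)\ge m(\zeta_0)-C_0q.
\]
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:proofmain}. We first deduce the main theorem.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $G$ be $\tau$-homogeneous, with $d$ as in the definition, and set $\omega=P[\one_G]$. If $\xi\in G$ and $0<t\le d/2$, then $P_{(1-t)\xi}\gtrsim t^{-1}$ on the arc of measure $t$ centered at $\xi$. Hence
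\begin{equation}\label{eq:above}
\omega((1-t)\xi)\ge2\eta,\qquad\text{where }\eta\coloneqq c_0\tau
\end{equation}
and $0<c_0\le\frac14$ is absolute. This gives the geometric fact behind the proof.

\begin{lemma}\label{lem:link}
If $\omega(\zeta)=\eta$, then there is $\zeta'\in\D$ with $\omega(\zeta')\ge2\eta$ and $\varrho(\zeta,\zeta')\lesssim\eta^{-2}$.
\end{lemma}
\begin{proof}
Put $t=1-|\zeta|$. By \eqref{eq:tail} there is $\xi\in G$ with $|\zeta-\xi|\lesssim t/\eta$. By \eqref{eq:poisson} we have $\eta\le2|G|/t\le2d/t$. So $t'\coloneqq\min(t,d/2)$ satisfies $\eta t\lesssim t'\le t$. The point $\zeta'=(1-t')\xi$ has $\omega(\zeta')\ge2\eta$ by \eqref{eq:above}, and $|\zeta-\zeta'|\lesssim t/\eta\lesssim t'/\eta^2$.
\end{proof}

Assume for now that $\mu$ is as in Proposition~\ref{prop:main}. Since $G$ is closed and $k$ is continuous, there is a continuous function $\Phi>0$ on $\TT$ with
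\[
\Phi\ge e^k\ \text{ on }G,\qquad\int_\TT\Phi\,d\theta\le2\int_Ge^k\,d\theta.
\]
The function $h=\log P[\Phi]$ is superharmonic in $\D$ and continuous in $\overline\D$. Set
\[
B=\sup\{m(\zeta)-h(\zeta):\ \omega(\zeta)\ge2\eta\}.
\]
By Proposition~\ref{prop:main}(a), $B$ is finite. We need a bound that does not depend on $\mu$.

\begin{lemma}\label{lem:B}
We have $B\le C\eta^{-1}(q+\log\eta^{-1})$.
\end{lemma}
\begin{proof}
We may assume that $B>0$. Suppose that $\omega(\zeta)=\eta$, and let $\zeta'$ be given by Lemma~\ref{lem:link}. By \eqref{eq:poisson}, $h(\zeta')\le h(\zeta)+3\log\varrho(\zeta,\zeta')+\log2$. Together with Proposition~\ref{prop:main}(b) this gives
\begin{equation}\label{eq:level}
m-h\le B+R\quad\text{on }\{\omega=\eta\},\qquad\text{where }R\coloneqq C\log\eta^{-1}.
\end{equation}

Choose $\zeta_0$ with $\omega(\zeta_0)\ge2\eta$ and $m(\zeta_0)-h(\zeta_0)\ge B-1$. Let $u$ be the function from Proposition~\ref{prop:main}(c). Then
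\[
w=u-h-(B+R)\,\frac{1-\omega}{1-\eta}
\]
is subharmonic in $\D$. We check its boundary values in the open set $\Omega=\{\omega>\eta\}$.

At a point of $\partial\Omega\cap\D$ we have $\omega=\eta$. So $w\le0$ there, by $u\le m$ and \eqref{eq:level}, and $w$ is upper semicontinuous. A point $\xi\in\partial\Omega\cap\partial\D$ must belong to $G$, because $\omega$ tends to $0$ at every other point of the circle. Since $u\le P[k]$ and $\omega\le1$,
\[
\limsup_{\zeta\to\xi}w(\zeta)\le k(\xi)-\log\Phi(\xi)\le0.
\]
By the maximum principle, $w\le0$ in $\Omega$. At $\zeta_0$ this gives
\[
B-1-C_0q\le(B+R)\,\frac{1-2\eta}{1-\eta}\le(1-\eta)(B+R).
\]
Hence $\eta B\le R+1+C_0q$.
\end{proof}

Pick $\xi\in G$ and put $\zeta_1=(1-d/2)\xi$. By \eqref{eq:above}, $m(\zeta_1)\le B+h(\zeta_1)$. By \eqref{eq:poisson}, $e^{h(\zeta_1)}\lesssim d^{-1}\int_Ge^k\,d\theta$. Proposition~\ref{prop:main}(b) and $d\ge|G|$ now yield
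\begin{equation}\label{eq:smooth}
e^{m(0)}\lesssim\frac{e^{m(\zeta_1)}}{d}\lesssim\frac{e^B}{|G|^2}\int_G\|\pi_\theta\mu\|_p^q\,d\theta.
\end{equation}

Finally, let $\mu$ and $E$ be arbitrary, with $\mu(E)>0$. Let $\phi$ be a smooth probability density supported in the unit disc, let $\phi_\delta=\delta^{-2}\phi(\cdot/\delta)$, and set $\mu_\delta=\mu|_E*\phi_\delta$. Then $\|\pi_\theta\mu_\delta\|_p\le\|\pi_\theta\mu\|_p$ and $\mu_\delta(E(\delta))=\mu(E)$. Apply \eqref{eq:smooth} to $\mu_\delta$ and take $A=E(\delta)$ in the definition of $m(0)$. This gives \eqref{eq:main} with $E(\delta)$ in place of $E$ on the left, and with a constant independent of $\delta$. Letting $\delta\to0$ finishes the proof. \qed

\section{Proof of the main proposition}\label{sec:proofmain}
Part (b) is immediate from Lemma~\ref{lem:distortion}. For the other parts we need two distribution estimates, one on the circle and one inside the disc.

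\begin{lemma}\label{lem:distr}
Let $A$ be compact, and let $\sigma$ be an atomic measure with no atoms in $A$. For $\lambda>0$, $\theta\in\TT$ and $\zeta\in\D$,
\begin{align}
\mu(\{z\in A:|F_\sigma(z,e^{2i\theta})|>\lambda\})^q&\lesssim e^{k(\theta)}\,\|\sigma\|/\lambda,\label{eq:real}\\
\mu(\{z\in A:|F_\sigma(z,\zeta)|>\lambda\})^q&\lesssim4^qe^{m(\zeta)}\,\|\sigma\|/\lambda.\label{eq:complex}
\end{align}
\end{lemma}
\begin{proof}
H\"older's inequality gives $\mu(\pi_\theta^{-1}(S))^q\le e^{k(\theta)}\HH(S)$, so \eqref{eq:real} follows from \eqref{eq:Boole}.

The set in \eqref{eq:complex} is covered by the four compact sets
\[
A_\alpha=\{z\in A:\re(\alpha F_\sigma(z,\zeta))\ge\lambda/2\},\qquad\alpha\in\{\pm1,\pm i\}.
\]
By the definition of $m$, and by Lemma~\ref{lem:weak} applied to $\alpha\sigma$, each of them satisfies $\mu(A_\alpha)^q\le e^{m(\zeta)}\gamma_\zeta(A_\alpha)\lesssim e^{m(\zeta)}\|\sigma\|/\lambda$.
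\end{proof}

These estimates control logarithmic averages. Suppose that $a=\mu(A)>0$, and that a function $f\ge0$ on $A$ satisfies $\mu(\{f>\lambda\})^q\le N/\lambda$ for all $\lambda>0$. Its decreasing rearrangement is then at most $Ns^{-q}$, and so
\begin{equation}\label{eq:logmean}
\frac1a\int_A\log f\,d\mu\le\frac1a\int_0^a\log(Ns^{-q})\,ds=\log\frac{N}{a^q}+q.
\end{equation}

Now fix $\zeta_0\in\D$ and a compact set $A$ with $a=\mu(A)>0$. Let $\sigma$ be given by Lemma~\ref{lem:dual} for $A$, $\zeta_0$ and $t=2\gamma_{\zeta_0}(A)$. Define
\[
v(\zeta)=\frac1a\int_A\log|F_\sigma(z,\zeta)|\,d\mu(z)+\log\frac{a^q}{\|\sigma\|}.
\]
The atoms of $\sigma$ are at a positive distance from $A$. So the integrand is bounded above, uniformly for $z\in A$ and $\zeta$ in a compact subset of $\D$, and $v$ is subharmonic. Since $|F_\sigma(\cdot,\zeta_0)|\ge\frac12$ on $A$,
\begin{equation}\label{eq:vlow}
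v(\zeta_0)\ge\log\frac{a^q}{\gamma_{\zeta_0}(A)}-\log4.
\end{equation}

The function $\log^+|F_\sigma(z,e^{2i\theta})|$ is integrable on $A\times\TT$, so we may integrate \eqref{eq:Jensen} over $A$ and exchange the integrals. Using \eqref{eq:real} and \eqref{eq:logmean} for each $\theta$, we get
\begin{equation}\label{eq:vup}
v\le P[k]+Cq\quad\text{in }\D.
\end{equation}
Since $A$ and $\zeta_0$ were arbitrary, \eqref{eq:vlow} and \eqref{eq:vup} prove (a).

Similarly, \eqref{eq:complex} and \eqref{eq:logmean} give $v\le m+Cq$ in $\D$. As $m(\zeta_0)$ is finite, we can choose $A$ with $a^q/\gamma_{\zeta_0}(A)\ge\frac12e^{m(\zeta_0)}$. Then $u=v-Cq$ has all the properties in (c). \qed

\section{Directions depending on the point}
In this section we prove Theorem~\ref{thm:point}. The region $\Omega$ now depends on the point. So we apply the maximum principle at each point separately, and average afterwards.

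\subsection{A two-constants estimate}
\begin{lemma}\label{lem:BC}
Let $G\subset\TT$ be closed with $|G|>0$ and $\mathrm{Ent}(G)<\infty$. Let $f$ be a rational function with no poles in $\D$. Suppose that $|f(0)|\ge\frac12$ and that, for some $N\ge0$,
\[
\log|f(\zeta)|\le N+6\log\frac1{1-|\zeta|},\qquad\zeta\in\D.
\]
Then for every $M>0$
\[
|G|\,M\lesssim N+\log\frac2{|G|}+\mathrm{Ent}(G)+\int_G\log^+\big(e^M|f(e^{2i\theta})|\big)\,d\theta.
\]
\end{lemma}
\begin{proof}
Let $\omega=P[\one_G]$, $\eta=|G|/2$ and $\Omega=\{\omega>\eta\}$, so that $0\in\Omega$. Let $h$ be the Poisson integral of $\one_{\TT\setminus G}\log(2/\dist(\cdot,G))$. Then $h\ge0$ and $h(0)=\mathrm{Ent}(G)$.

Suppose that $\omega(\zeta)=\eta$, and put $t=1-|\zeta|$. Seen from $\zeta$, the boundary points within distance $Ct$ of $\zeta$ have harmonic measure at least $\frac34$, and $\TT\setminus G$ has harmonic measure at least $\frac12$. By \eqref{eq:tail}, the points in the intersection of these two sets are at distance $\lesssim t/\eta$ from $G$. Hence $h(\zeta)\ge\frac14(\log(\eta/t)-C)$, and therefore
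\begin{equation}\label{eq:BClevel}
\log|f|\le R+24h\quad\text{on }\{\omega=\eta\},\qquad\text{where }R\coloneqq N+6\log\eta^{-1}+C.
\end{equation}

Let $\psi(\theta)=\log^+(e^M|f(e^{2i\theta})|)$, and let $U\supset G$ be open. The function $u=M+\log|f|-P[\one_U\psi]$ is subharmonic. By Jensen's inequality $u\le P[\one_{\TT\setminus U}\psi]$, so $\limsup u\le0$ at every point of $G$. By \eqref{eq:BClevel}, $u\le M+R+24h$ on $\{\omega=\eta\}$. As in Lemma~\ref{lem:B}, the maximum principle gives
\[
u\le24h+(M+R)\,\frac{1-\omega}{1-\eta}\quad\text{in }\Omega.
\]
At the origin we obtain
\[
M-\log2-\int_U\psi\,d\theta\le24\,\mathrm{Ent}(G)+(1-\eta)(M+R).
\]
Rearrange, and let $U$ shrink to $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}
Assume that $\mu\ne0$, and let $\mu_\delta=\mu*\phi_\delta$ as before. It is the image of the measure $\tilde\mu=\mu\otimes\phi$ under the map $(z,w)\mapsto y=z+\delta w$. Let $m$ be the function of Proposition~\ref{prop:main} for $\mu_\delta$ and $p=\infty$, and set $M=m(0)$. Then $\gamma(E(\delta))\ge e^{-M}\mu(E)$. So it suffices to show that
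\begin{equation}\label{eq:goal}
gM\lesssim H+\log(2/g),
\end{equation}
and for this we may assume that $M>0$.

Choose a compact set $A$ with $a\coloneqq\mu_\delta(A)\ge\frac12e^M\gamma(A)$ and $a>0$. By Lemma~\ref{lem:dual} there is an atomic measure $\sigma$, with no atoms in $A$, such that $F=F_\sigma$ satisfies
\[
|F(\cdot,0)|\ge\tfrac12\ \text{ on }A,\qquad\|\sigma\|\le4ae^{-M}.
\]

\emph{Growth in the disc.} By \eqref{eq:complex} and Proposition~\ref{prop:main}(b),
\[
\mu_\delta(\{y\in A:|F(y,\zeta)|>\lambda\})\lesssim\frac{a}{(1-|\zeta|)^2\lambda}.
\]
Hence $\int_A|F(y,\zeta)|^{1/2}\,d\mu_\delta(y)\lesssim a/(1-|\zeta|)$. Define
\[
\Psi(y)=\int_\D(1-|\zeta|)\,|F(y,\zeta)|^{1/2}\,d\mathcal{L}^2(\zeta),\qquad\text{so that}\qquad\int_A\Psi\,d\mu_\delta\lesssim a.
\]
The function $|F(y,\cdot)|^{1/2}$ is subharmonic. Averaging it over $B(\zeta,(1-|\zeta|)/2)$ gives $|F(y,\zeta)|^{1/2}\lesssim(1-|\zeta|)^{-3}\Psi(y)$. So $f=F(y,\cdot)$ satisfies the assumptions of Lemma~\ref{lem:BC} with $N=2\Psi(y)+C$.

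\emph{The pointwise estimate.} For $y=z+\delta w\in A$ put
\[
Q(z,w,\theta)=\log^+\frac{e^M|F(y,e^{2i\theta})|}{(1+D(z,\theta))^2},
\]
with $Q=0$ if $D(z,\theta)=\infty$. Apply Lemma~\ref{lem:BC} with $G=G(z)$. By the hypothesis on $G(z)$, for $\tilde\mu$-a.e.\ $(z,w)$ with $y\in A$ we get
\begin{equation}\label{eq:pointwise}
gM\lesssim H+\log(2/g)+\Psi(y)+\int_\TT Q(z,w,\theta)\,d\theta.
\end{equation}
The set $G(z)$ no longer appears here, so its measurability in $z$ is irrelevant.

\emph{Averaging.} Fix $\theta$ and $w$. We split according to $2^j\le1+D(z,\theta)<2^{j+1}$ and use \eqref{eq:density} and \eqref{eq:Boole}. For $s>0$ this gives
\[
\mu(\{z:\ y\in A,\ Q(z,w,\theta)>s\})\lesssim\sum_{j\ge0}2^{j+1}\,\frac{e^M\|\sigma\|}{4^je^s}\lesssim ae^{-s}.
\]
So $\int_{\{y\in A\}}Q\,d\tilde\mu\lesssim a$ for every $\theta$. The set $\{y\in A\}$ has $\tilde\mu$-measure $a$. Averaging \eqref{eq:pointwise} over it gives \eqref{eq:goal}. Letting $\delta\to0$ finishes the proof. \qed

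\section{Arbitrary sets of directions}
In this section we prove Theorem~\ref{thm:arb}. We may assume that $\ve\le\frac12$. All implicit constants may depend on $\mu$ and $\ve$, but not on $\delta$.The absolutely continuous part of $\pi_\theta\mu$ is carried by the points of finite upper density. So for some $K$ the set $\{(z,\theta):D(z,\theta)\le K\}$ has positive $\mu\otimes d\theta$ measure. Let $G(z)$ be its section at $z$. By Fatou's theorem, $P[\one_{G(z)}]$ has radial limit $1$ at almost every point of $G(z)$. By Fubini's theorem there are $\zeta_0\in\D$ and a compact set $A\subset E$ with $a=\mu(A)>0$ such that
\[
\omega_0(G(z))\ge1-\ve\quad\text{for all }z\in A,\qquad\text{where }d\omega_0=P_{\zeta_0}\,d\theta.
\]

Integrating \eqref{eq:density} with respect to $\omega_0$ shows that $\mu(A\cap B(\xi,r))\le4Kr$ for every ball. Writing $L=\log(1/\delta)\ge1$, we deduce that
\begin{equation}\label{eq:potential}
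\int_A\frac{d\mu(z)}{|z-\xi|}\lesssim L\qquad\text{for all }\xi\notin E(\delta).
\end{equation}

Let $\sigma=\sum_ja_j\delta_{\xi_j}$ be given by Lemma~\ref{lem:dual} for the set $E(\delta)$, the point $\zeta_0$, and $t=2\gamma_{\zeta_0}(E(\delta))$. By Lemma~\ref{lem:distortion}, $t\lesssim\gamma(E(\delta))$. Abbreviate $F=|F_\sigma(z,e^{2i\theta})|$. For all $z$ and $\theta$,
\begin{equation}\label{eq:split}
\log F\le\log t+\one_{G(z)}(\theta)\log^+\frac Ft+\one_{\TT\setminus G(z)}(\theta)\log L+\log^+\frac{F}{tL}.
\end{equation}
We integrate this over $A\times\TT$ with respect to $\mu\otimes\omega_0$.

By \eqref{eq:Jensen}, the left hand side contributes at least $-a\log2$. By \eqref{eq:density} and \eqref{eq:Boole}, for each $\theta$ we have $\mu(\{z\in A:\theta\in G(z),\,F>st\})\lesssim s^{-1}$. So the second term on the right contributes $\lesssim1$. The third term contributes at most $\ve a\log L$.

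For the last term, fix $z\in A$. The function $F_\sigma(z,\cdot)$ is the Cauchy integral of a measure on $\partial\D$ whose total variation is at most $V(z)=\sum_j|a_j|/|z-\xi_j|$. Kolmogorov's weak type inequality gives $\omega_0(\{F>\lambda\})\lesssim V(z)/\lambda$, and hence
\[
\int_\TT\log^+\frac{F}{tL}\,d\omega_0\lesssim\frac{V(z)}{tL}.
\]
By \eqref{eq:potential}, $\int_AV\,d\mu\lesssim tL$. So the last term in \eqref{eq:split} contributes $\lesssim1$ as well.

Altogether $\log t\ge-\ve\log L-C(\mu,\ve)$, and therefore $\gamma(E(\delta))\gtrsim L^{-\ve}$. \qed

\appendix
\section{A set with large projections only in prescribed directions}\label{app}
We construct the set used in Corollary~\ref{cor:example}. The construction is a variant of Falconer's digital sundial \cite{Fal}, which is used for a similar purpose in \cite{CT}. Our addition is the control of a single measure. Fix a closed set $G\subset\TT$ with $\varnothing\neq G\neq\TT$. (If $G=\TT$, a disc will do.)

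\begin{lemma}\label{lem:blind}
Let $J$ be a closed arc disjoint from $G$. There is a constant $C_J$ such that for every $\ve>0$ we can find a compact set $Y\subset B(0,1)$, and a smooth probability density $\beta$ supported in the interior of $Y$, with
\[
\|\pi_\theta\beta\|_2^2\le C_J\ \text{ for }\theta\in G,\qquad\HH(\pi_\theta(Y))\le\ve\ \text{ for }\theta\in J.
\]
\end{lemma}
\begin{proof}
Write $J=[\theta_0,\theta_n]$, where $\theta_j=\theta_0+j\alpha$ and the angle $\alpha\le\ve/2$ is small. Let $S_0$ consist of the unit segment centered at $0$ on which $\pi_{\theta_0}$ is constant. To obtain $S_{j+1}$, cut each segment of $S_j$ into $N_j$ equal pieces and rotate each piece by $\alpha$ about its center. The segments of $S_j$ have total length $1$, and $\pi_{\theta_j}$ is constant on each of them. Let $\beta_j$ be the sum of the length measures on these segments.

Let $\theta\in G$. The rotation dilates the projection of each piece by the factor
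\[
\lambda=\frac{|\sin(\theta-\theta_{j+1})|}{|\sin(\theta-\theta_j)|}=1+O_J(\alpha).
\]
Away from its endpoints, the projected density of a segment of $S_j$ is therefore multiplied by a periodic function of mean $1$. This function takes values in $\{0,1/\lambda\}$ if $\lambda\le1$, and in $\{1/\lambda,2/\lambda\}$ otherwise. In both cases its mean square is $1+O_J(\alpha)$. The period is the same for all segments, and it tends to $0$ as $N_j\to\infty$. Minkowski's inequality on each period gives
\[
\|\pi_\theta\beta_{j+1}\|_2^2\le(1+O_J(\alpha))\,\|\pi_\theta\beta_j\|_2^2+o(1)\qquad\text{as }N_j\to\infty,
\]
uniformly in $\theta\in G$. Since $n\alpha\le\pi$, taking the $N_j$ large yields $\|\pi_\theta\beta_n\|_2^2\le C_J$ on $G$, with $C_J$ independent of $\alpha$.

For $\theta\in[\theta_j,\theta_{j+1}]$, the projections of the segments of $S_j$ have total length at most $\alpha$. The same holds with $2\alpha$ for a small neighborhood of these segments. If the $N_j$ grow fast enough, then a closed neighborhood $Y\subset B(0,1)$ of the segments of $S_n$ lies in all these neighborhoods. Let $\beta$ be a mollification of $\beta_n$.
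\end{proof}

\begin{prop}
There are a compact set $E$ and a probability measure $\mu$ on $E$ such that $\int_G\|\pi_\theta\mu\|_2^2\,d\theta<\infty$ and $\HH(\pi_\theta(E))=0$ for all $\theta\notin G$.
\end{prop}
\begin{proof}
Choose closed arcs $J_1,J_2,\dots$ disjoint from $G$ so that each $\theta\notin G$ lies in infinitely many of them. Let $f_0$ be a smooth probability density supported in the interior of a closed disc $E_0$. We construct compact sets $E_n\subset E_{n-1}$, and smooth probability densities $f_n$ supported in the interior of $E_n$, such that
\[
\HH(\pi_\theta(E_n))\le\frac1n\ \text{ on }J_n,\qquad\int_G\|\pi_\theta f_n\|_2^2\,d\theta\le\int_G\|\pi_\theta f_{n-1}\|_2^2\,d\theta+2^{-n}.
\]

Given $f_{n-1}$, take $r>0$ so small that the $r$-neighborhood of $\supp f_{n-1}$ lies in $E_{n-1}$. Take an integer $N\ge2^nC_{J_n}/r$. Let $\beta$ and $Y$ be given by Lemma~\ref{lem:blind} for $J_n$ and $\ve=1/(nNr)$, and put $\beta^r=r^{-2}\beta(\cdot/r)$. Let $z_1,\dots,z_N$ be independent random points with density $f_{n-1}$, and set
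\[
f_n=\frac1N\sum_{i=1}^N\beta^r(\cdot-z_i),\qquad E_n=\bigcup_{i=1}^N(z_i+rY).
\]
The projections of $E_n$ satisfy the required bound on $J_n$. For $\theta\in G$, independence gives
\[
\mathbb{E}\,\|\pi_\theta f_n\|_2^2\le\|\pi_\theta(f_{n-1}*\beta^r)\|_2^2+\frac{\|\pi_\theta\beta^r\|_2^2}{N}\le\|\pi_\theta f_{n-1}\|_2^2+2^{-n}.
\]
So some choice of the points $z_i\in\supp f_{n-1}$ satisfies the integral bound too.

Let $E=\bigcap_nE_n$, and let $\mu$ be a weak limit of a subsequence of $(f_n)$. The $L^2$ norm is weakly lower semicontinuous, so Fatou's lemma completes the proof.
\end{proof}

\end{document}
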